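\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\cO{\mathcal O}
\newcommand\cC{\mathcal C}
\newcommand\cX{\mathcal X}
\newcommand\mf{\mathfrak}
\newcommand\la{\lambda}
\newcommand\Om{\Omega}
\newcommand\e{\mathrm e}
\newcommand\dd{\,\mathrm d}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\re{Re}

\begin{document}

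\title[Almost Isospectral Plane Domains]
{Almost isospectral plane domains via genera of quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A problem of Yau \cite{Yau} asks whether two plane domains must be isospectral if their Dirichlet
spectra agree apart from finitely many exceptions, or apart from a set of exceptions of density zero.
We answer both questions for polygons. The second has a negative answer, even among convex
polygons: the $1\times6$ and $2\times3$ rectangles share all but $O(N/\sqrt{\log N})$ of their first
$N$ eigenvalues, counted with multiplicity. The first has a positive answer, which persists when
there are $o(\sqrt N)$ exceptions.

More generally, the spectra of two noncongruent rectangles agree up to density zero exactly when
the associated binary quadratic forms lie, after a common rescaling, in one genus. For every such
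pair we find the exact order of the number of exceptions in terms of the class group.
The case of smooth boundaries is left open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^2$ be a bounded open set, and let $m_\Om(\mu)$ be the multiplicity of $\mu$ as an
eigenvalue of $-\Delta$ on $\Om$ with Dirichlet boundary conditions. By Weyl's law, $\Om$ has
$(|\Om|/4\pi+o(1))\la$ eigenvalues up to $\la$. Given a second such set $\Om'$, we study the
growth of
\begin{align}\label{eq:D}
D_{\Om,\Om'}(\la):=\sum_{\mu\le\la}\big|m_\Om(\mu)-m_{\Om'}(\mu)\big|,
\end{align}
the number of eigenvalues up to $\la$ that have to be deleted to make the two spectra equal.
The question is how slowly \eqref{eq:D} can grow without vanishing identically.

\subsection{Isospectral Domains}

Kac \cite{Kac} asked whether the spectrum determines a plane domain up to congruence.
Gordon, Webb and Wolpert \cite{GWW} showed that it does not, by constructing a pair of isospectral
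nonconvex polygons. Whether there is such a pair with smooth boundaries is still unknown
(e.g., \cite{CK}). In the positive direction, the small-time behavior of the heat trace
\begin{align}\label{eq:Z}
Z_\Om(t):=\sum_\mu m_\Om(\mu)\e^{-t\mu}
\end{align}
shows that the area and the perimeter of a polygon can be heard. Among rectangles, the two lowest
eigenvalues already determine the shape.

\subsection{Exceptional Eigenvalues and Yau's Problem}

In his 1982 list, Yau follows Kac's problem with one about the rigidity of the spectrum itself
\cite[Problem 68]{Yau}. It consists of two questions.
\begin{enumerate}
\item[{\bf(Q1)}] If the spectra of two plane domains agree with finitely many exceptions, are they identical?
\item[{\bf(Q2)}] Is the same true if the exceptions are infinite in number but have density zero?
\end{enumerate}
As in the literature on strong multiplicity one (e.g., \cite{BR,Kelmer}), we compare spectra as
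multisets, so that a shared eigenvalue need not have the same index in the two lists.
The hypotheses of {\bf(Q1)} and {\bf(Q2)} then read $D_{\Om,\Om'}(\la)=O(1)$ and
$D_{\Om,\Om'}(\la)=o(\la)$.

\subsection{Summary of Results and Strategy of Proof}

We answer both questions for polygons, the class in which Kac's problem was decided. The precise
versions of the following statement are Theorems \ref{thm:main}, \ref{thm:integer} and
\ref{thm:polygon}.

\begin{theorem}[Informal Statement]
The answer to {\bf(Q2)} is no. Any two rectangles of equal area, each having coprime integer sides,
have the same spectrum up to density zero. All pairs of rectangles with this spectral property are
described by Gauss's theory of genera. For each noncongruent pair, $D_{\Om,\Om'}(\la)$ has exact order
$\la/(\log\la)^\delta$ with an explicit $\delta\in(1-2/\pi,1/2]$.

The answer to {\bf(Q1)} is yes for all polygons. In fact, $D_{\Om,\Om'}(\la)=o(\sqrt\la)$ already
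forces two polygons to be isospectral.
\end{theorem}

Thus the area survives the loss of a negligible proportion of the eigenvalues, but the shape is
lost entirely. For instance, the nearly square $n\times(n+1)$ rectangle and the thin
$1\times n(n+1)$ strip share almost all of their eigenvalues.

\begin{remark}
Yau formulates Kac's problem for smooth domains. Our examples have corners, as do those of
\cite{GWW}, and we do not settle either question for plane domains with smooth boundary; see
Problem \ref{prob:smooth}.
\end{remark}

The argument has four parts.

\noindent{\bf(i)} The multiplicities of a rectangle are, up to a negligible error, one quarter of the
representation numbers of a diagonal quadratic form. For two primitive forms of equal discriminant, the
difference of these numbers is a combination of multiplicative functions $A_\chi$, indexed by
characters of the class group (Lemma \ref{lem:formula}).

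\noindent{\bf(ii)} If the forms lie in one genus, then only characters of order divisible by four
occur. For such a character, the average of $|A_\chi(p)|$ over primes is less than $2/\pi$.
Hence $|A_\chi|$ has mean value zero, with a logarithmic rate (Proposition \ref{prop:mean}).
Testing against the sign of a single $A_\chi$ gives a matching lower bound.

\noindent{\bf(iii)} Conversely, deleting a set of density zero does not affect the distribution of the
eigenvalues in additive subgroups of $\R$ and their cosets. This distribution identifies the genus
(Lemma \ref{lem:necessity}).

\noindent{\bf(iv)} For the positive result, we encode the exceptional eigenvalues in an entire
function of exponential type zero. The heat trace expansion of a polygon makes this function decay
on the real line, and so it vanishes (Section \ref{sec:polygon}).

\subsection{Relation to Earlier Work}

Most of what is known about {\bf(Q1)} and {\bf(Q2)} concerns their analogues on closed locally
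symmetric spaces. Finitely many exceptions were ruled out for hyperbolic $3$-manifolds by Elstrodt,
Grunewald and Mennicke \cite{EGM}, and in rank one by Bhagwat and Rajan \cite{BR}. Pujahari and
Satpathy \cite{PS} recently used heat traces to do the same for quotients of any fixed symmetric space
of nonpositive curvature. Kelmer \cite{Kelmer} measured infinite exceptional sets by the analogue
of \eqref{eq:D}, proved that $o(\sqrt\la)$ exceptions force compact hyperbolic manifolds to be
isospectral, and suggested that density zero might be enough. Theorem \ref{thm:polygon} reaches
Kelmer's threshold for polygons, where no Selberg trace formula is available. Its proof is in the spirit
of the classical gap theorems \cite{Levinson}. In the opposite direction, Bartel and Page \cite{BP}
obtained arithmetic hyperbolic $3$-orbifolds whose spectra on differential forms differ only on a sparse set.
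There, too, the discrepancy comes from characters of a quadratic extension. We know of no earlier
counterexample to {\bf(Q2)} among connected plane domains.

The number theory that we use is classical. Bernays \cite{Bernays} showed that forms in one genus
represent almost the same set of integers, and moments of representation numbers were studied by
Blomer and Granville \cite{BG}. Question {\bf(Q2)} calls for a comparison with multiplicities. This
does not follow from Bernays's theorem, since most of the spectrum of an arithmetic rectangle is
carried by a vanishing proportion of its distinct eigenvalues. The expansion in class group
characters is standard (see \cite{SW} for general discriminants), and so is the use of the
Landau--Selberg--Delange method for coefficients of this kind (e.g., \cite{Serre}).

\subsection*{Organization of Paper}
Section \ref{sec:setup} contains the definitions, the main theorems and a discussion of their
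sharpness. Section \ref{sec:characters} gives mean value estimates for class group characters.
These are applied to rectangles in Section \ref{sec:estimates}. Section \ref{sec:polygon} treats
general polygons, and Appendix \ref{app} evaluates a trigonometric sum.

\section{Setup and Main Results}\label{sec:setup}

We fix our terminology in Sections \ref{sec:almost} and \ref{sec:forms}, state the theorems in
Section \ref{sec:main}, and examine their optimality in Section \ref{sec:optimal}.

\subsection{Almost Isospectrality}\label{sec:almost}

\begin{definition}
Two bounded open sets $\Om,\Om'\subset\R^2$ are {\bf almost isospectral} if
$D_{\Om,\Om'}(\la)=o(\la)$ as $\la\to\infty$.
\end{definition}

\begin{definition}
A {\bf polygon} is a bounded connected open subset of $\R^2$ whose boundary consists of finitely many
disjoint simple closed polygonal curves. A {\bf polygonal set} is a finite union of polygons with
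disjoint closures.
\end{definition}

We write $f\asymp g$ if $f/g$ lies between two positive constants for all large values of the
variable. Implied constants may depend on the domains or forms under consideration.

\subsection{Rectangles and Quadratic Forms}\label{sec:forms}

For $a,b>0$, let
\[Q(x,y):=ax^2+by^2,\qquad R_Q:=\big(0,\pi/\sqrt a\big)\times\big(0,\pi/\sqrt b\big).\]
Every rectangle is congruent to some $R_Q$, and multiplying $Q$ by a constant dilates $R_Q$.
The Dirichlet eigenvalues of $R_Q$ are the numbers $Q(x,y)$ with $x,y$ positive integers.
If $a\le b$, the two lowest are $a+b$ and $4a+b$, so noncongruent rectangles are never isospectral.

Define the representation numbers
\[r_Q(\mu):=\#\{(x,y)\in\Z^2:Q(x,y)=\mu\}.\]
The difference $r_Q(\mu)-4m_{R_Q}(\mu)$ counts the representations with $xy=0$, and there are
$O(\sqrt\la)$ of these with $\mu\le\la$. For any second form $Q'(x,y)=a'x^2+b'y^2$, we thus have
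\begin{align}\label{eq:reduction}
D_{R_Q,R_{Q'}}(\la)=\frac14\sum_{\mu\le\la}\big|r_Q(\mu)-r_{Q'}(\mu)\big|+O(\sqrt\la).
\end{align}

\begin{definition}[{\cite[\S2]{Cox}}]\label{def:genus}
The form $Q$ is {\bf primitive} if $a$ and $b$ are coprime integers. Its {\bf discriminant} is $-4ab$.
Two primitive forms are {\bf in the same genus} if they have the same discriminant $-4d$ and take
the same values in $(\Z/4d\Z)^\times$.
\end{definition}

The proper equivalence classes of all primitive positive definite binary forms of discriminant
$-4d$, diagonal or not, make up a finite abelian group, the {\bf class group}. We recall its
description by ideals in Section \ref{sec:characters}. Its {\bf exponent} is the largest order of an element.

\subsection{Main Results}\label{sec:main}

For every positive multiple $k$ of $4$, let
\begin{align}\label{eq:beta}
\beta(k):=\frac2k\cot\frac\pi k.
\end{align}
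Since $x\cot x$ decreases on $(0,\pi)$, the sequence $\beta(k)$ increases from $\beta(4)=1/2$ to the
limit $2/\pi$.

\begin{theorem}\label{thm:main}
Two noncongruent rectangles $R$ and $R'$ are almost isospectral if and only if, after a common
dilation, they are congruent to $R_Q$ and $R_{Q'}$ for primitive forms $Q$ and $Q'$ in the same genus.
In that case, the exponent $k$ of the class group of their discriminant is divisible by $4$, and
\begin{align}\label{eq:rate}
D_{R,R'}(\la)\asymp\frac{\la}{(\log\la)^{1-\beta(k)}}.
\end{align}
\end{theorem}

The genus condition holds automatically in the following family, which answers {\bf(Q2)}.

\begin{theorem}\label{thm:integer}
Let $u,v,u',v'$ be positive integers with
\[\gcd(u,v)=\gcd(u',v')=1,\qquad uv=u'v',\qquad\{u,v\}\ne\{u',v'\}.\]
Then the $u\times v$ and $u'\times v'$ rectangles are almost isospectral but not isospectral.
For the $1\times6$ and $2\times3$ rectangles, there is a constant $c>0$ such that
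\begin{align}\label{eq:six}
D_{R,R'}(\la)=\big(c+o(1)\big)\frac{\la}{\sqrt{\log\la}}.
\end{align}
\end{theorem}

In particular, an integer with $j\ge1$ distinct prime factors is the area of $2^{j-1}$ rectangles that are
pairwise almost isospectral and pairwise not isospectral. Our last theorem answers {\bf(Q1)}.

\begin{theorem}\label{thm:polygon}
If $\Om$ and $\Om'$ are polygonal sets and $D_{\Om,\Om'}(\la)=o(\sqrt\la)$, then $\Om$ and $\Om'$ are
isospectral.
\end{theorem}

\begin{remark}
Formula \eqref{eq:reduction} also holds for Neumann conditions, and, without the factor $1/4$, for
periodic ones. Theorems \ref{thm:main} and \ref{thm:integer} are therefore valid for Neumann
rectangles and for rectangular flat tori. They also give counterexamples to {\bf(Q2)} in $\R^n$ for
every $n\ge3$. Indeed, multiplying both rectangles by an $(n-2)$-dimensional cube multiplies the
number of exceptions by at most $O(\la^{(n-2)/2})$, and it multiplies both heat traces by the same
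positive function.
\end{remark}

\subsection{Questions of Optimality}\label{sec:optimal}

\subsubsection{Two Examples}

\begin{example}
In units of $\pi^2/36$, the eigenvalues up to $160$ of the two rectangles in \eqref{eq:six} are as
follows, with the exceptions in bold:
\begin{align*}
1\times6:&\quad \mathbf{37},40,45,52,\mathbf{61},72,85,100,117,136,145,148,153,\mathbf{157},160;\\
2\times3:&\quad \mathbf{13},\mathbf{25},40,45,52,72,\mathbf{73},85,\mathbf{97},100,\mathbf{109},117,136,145,148,153,160.
\end{align*}
This pair has the smallest possible order of growth among rectangles. Since $\beta(k)\ge1/2$,
Theorem \ref{thm:main} shows that two rectangles with $D_{R,R'}(\la)=o(\la/\sqrt{\log\la})$ are congruent.
\end{example}

\begin{example}\label{ex:sharp}
The hypothesis of Theorem \ref{thm:polygon} cannot be relaxed to $O(\sqrt\la)$. Let $\Om=(0,\pi)^2$,
and let $\Om'$ consist of two separate copies of the triangle $\{0<y<x<\pi\}$. The eigenvalues of the
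triangle are $i^2+j^2$ with $i>j\ge1$ (e.g., \cite{Chapman}). The exceptions are thus the numbers
$2j^2$, and $D_{\Om,\Om'}(\la)=\lfloor\sqrt{\la/2}\rfloor$.
\end{example}

\subsubsection{Some Open Problems}

The set $\Om'$ in Example \ref{ex:sharp} is disconnected. For connected polygons, our results place
the threshold between $\sqrt\la$ and $\la/\sqrt{\log\la}$.

\begin{problem}
Are there nonisospectral polygons with $D_{\Om,\Om'}(\la)=O(\la^{1-\varepsilon})$ for some $\varepsilon>0$?
\end{problem}

Both halves of our argument need straight sides: one uses explicit eigenvalues, and the other
uses a heat trace expansion with finitely many terms.

\begin{problem}\label{prob:smooth}
Decide {\bf(Q1)} and {\bf(Q2)} for plane domains with smooth boundary.
\end{problem}

\section{Class Group Characters}\label{sec:characters}

Fix an integer $d\ge2$, and let $\cO:=\Z[\sqrt{-d}]$. This is the order of discriminant $-4d$ in
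$K:=\Q(\sqrt{-d})$, and its only units are $\pm1$. It need not be maximal, and in the setting of
Theorem \ref{thm:integer} it never is. Let $\cC$ be the group of invertible fractional ideals of $\cO$
modulo principal ones, and let $h:=|\cC|$. The norm of a nonzero ideal $\mf a\subset\cO$ is
$N\mf a:=[\cO:\mf a]$. We use the following standard facts.
\begin{enumerate}
\item The norm is multiplicative on invertible ideals, $N(\xi\cO)=|\xi|^2$, and
$\mf a\bar{\mf a}=(N\mf a)\cO$ for invertible $\mf a$ \cite[Lemma 7.14]{Cox}. In particular,
complex conjugation inverts ideal classes.
\item The group $\cC$ is isomorphic to the class group of forms of discriminant $-4d$. A primitive
form $ax^2+by^2$ corresponds to the class of $a\Z+\sqrt{-d}\,\Z$ \cite[Theorem 7.7]{Cox}.
\item Let $p\nmid2d$ be prime, so that $\cO/p\cO\cong\mathbb F_p[X]/(X^2+d)$. If $-d$ is not a square
modulo $p$, then no ideal has norm $p$. Otherwise we say that $p$ {\bf splits}. There are then exactly two
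ideals $\mf p,\bar{\mf p}$ of norm $p$, and they are invertible because $\mf p\bar{\mf p}=p\cO$.
\end{enumerate}

For a character $\chi$ of $\cC$ and an integer $n\ge1$, define
\[A_\chi(n):=\sum_{N\mf a=n}\chi(\mf a),\]
where the sum runs over invertible ideals $\mf a\subset\cO$. For primes $p\nmid2d$, the facts above give
\begin{align}\label{eq:primes}
A_\chi(p)=\begin{cases}
2\re\chi(\mf p)&\text{(if $p$ splits)}\\
0&\text{(otherwise)}.
\end{cases}
\end{align}
We write $\tau_s$ for the $s$-fold divisor function.

\begin{lemma}\label{lem:mult}
Each $A_\chi$ is real and multiplicative, and $A_{\bar\chi}=A_\chi$. Moreover, $|A_\chi|\le\tau_s$ for
some integer $s$ depending only on $d$.
\end{lemma}

\begin{proof}
Substituting $\mf a\mapsto\bar{\mf a}$ gives $A_\chi=A_{\bar\chi}=\overline{A_\chi}$.

Let $\mf a$ be invertible of norm $n_1n_2$, where $\gcd(n_1,n_2)=1$, and put $\mf a_i:=\mf a+n_i\cO$.
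The abelian group $\cO/\mf a$ is the direct sum of subgroups of orders $n_1$ and $n_2$. It follows that
$N\mf a_i=n_i$ and $\mf a_1\cap\mf a_2=\mf a$. Since $\mf a_1+\mf a_2=\cO$, we get
$\mf a=\mf a_1\mf a_2$, and so both factors are invertible. This factorization is unique: if
$\mf a=\mf b_1\mf b_2$ with $N\mf b_i=n_i$, then $\mf b_i$ contains $\mf a_i$ and has the same index.
Hence $A_\chi(n_1n_2)=A_\chi(n_1)A_\chi(n_2)$.

For the bound, fix a class, and fix an invertible ideal $\mf b\subset\cO$ in the inverse class. If $\mf a$
has norm $n$ and lies in the given class, then $\mf a\mf b=\xi\cO$ for some $\xi\in\cO$ with
$|\xi|^2=nN\mf b$, and $\xi$ determines $\mf a$. The maximal order of $K$ has at most six units and at
most $\tau_2(nN\mf b)\le\tau_2(n)\tau_2(N\mf b)$ ideals of norm $nN\mf b$. Summing over the classes, we find
an integer $B\ge1$ with $|A_\chi|\le B\tau_2$. For every prime power $p^j$ with $j\ge1$, we then have
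\[|A_\chi(p^j)|\le B(j+1)\le1+j(2B-1)\le\tau_{2B}(p^j).\]
The last step holds because $\tau_{2B}(p^i)-\tau_{2B}(p^{i-1})=\tau_{2B-1}(p^i)\ge2B-1$ for $i\ge1$.
By multiplicativity, we may take $s=2B$.
\end{proof}

With the convention $\sgn0=0$, we attach to two characters $\chi,\psi$ of $\cC$ the average
\begin{align}\label{eq:alpha}
\alpha(\chi,\psi):=\frac1h\sum_{g\in\cC}\sgn\big(\re\chi(g)\big)\re\psi(g).
\end{align}
The next proposition is the analytic input for our results on rectangles.

\begin{proposition}\label{prop:mean}
For all characters $\chi,\psi$ of $\cC$, as $x\to\infty$,
\begin{align}\label{eq:mixed}
\sum_{n\le x}\sgn\big(A_\chi(n)\big)A_\psi(n)=O\big(x(\log x)^{\alpha(\chi,\psi)-1}\big).
\end{align}
Moreover, there is a constant $c_\chi>0$ such that
\begin{align}\label{eq:absolute}
\sum_{n\le x}|A_\chi(n)|=\big(c_\chi+o(1)\big)x(\log x)^{\alpha(\chi,\chi)-1}.
\end{align}
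\end{proposition}

\begin{proof}
We combine two known theorems. The first is the prime ideal theorem for ray classes \cite{Landau}.
It applies because $\cC$ is a quotient of a ray class group of $K$ \cite[Proposition 7.22]{Cox}, and it states that
for every $g\in\cC$ and $M>0$,
\begin{align}\label{eq:PNT}
\sum_{\mf p\in g,\ N\mf p\le x}\log N\mf p=\frac xh+O_M\Big(\frac x{(\log x)^M}\Big).
\end{align}
Here $\mf p$ may be restricted to the ideals whose norm is a split prime, since the other prime
ideals contribute $O(\sqrt x)$.

The second is the Landau--Selberg--Delange theorem, in the following special case of
\cite[Theorem 1]{GK}. Suppose that $F$ is multiplicative, that $|F|\le\tau_s$ for some $s$, and that for some
$\alpha\in\R$ and every $M>0$,
\begin{align}\label{eq:LSDhyp}
\sum_{p\le x}F(p)\log p=\alpha x+O_M\Big(\frac x{(\log x)^M}\Big).
\end{align}
Then, with $1/\Gamma$ understood as an entire function,
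\begin{align}\label{eq:LSD}
\sum_{n\le x}F(n)=\Big(\frac{c_F}{\Gamma(\alpha)}+o(1)\Big)x(\log x)^{\alpha-1},
\qquad c_F:=\prod_p\Big(1-\frac1p\Big)^\alpha\sum_{j\ge0}\frac{F(p^j)}{p^j}.
\end{align}

Take $F:=\sgn(A_\chi)A_\psi$. By Lemma \ref{lem:mult}, $F$ is multiplicative and $|F|\le\tau_s$.
The function $\varphi:=\sgn(\re\chi)\re\psi$ on $\cC$ is invariant under inversion. Thus
\eqref{eq:primes} gives $F(p)=\varphi(\mf p)+\varphi(\bar{\mf p})$ for split $p$, and $F(p)=0$ for the
other primes $p\nmid2d$. Multiplying \eqref{eq:PNT} by $\varphi(g)$ and summing over $g$, we obtain
\eqref{eq:LSDhyp} with $\alpha=\alpha(\chi,\psi)$. Now \eqref{eq:mixed} follows from \eqref{eq:LSD}.

If $\psi=\chi$, then $F=|A_\chi|$ and $\alpha\ge1/h>0$. Each factor of $c_F$ is positive and has
logarithm $(F(p)-\alpha)/p+O(p^{-2})$. The sum of these logarithms converges, by \eqref{eq:LSDhyp}, the
prime number theorem and partial summation. Hence $c_F/\Gamma(\alpha)>0$, which proves \eqref{eq:absolute}.
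\end{proof}

\section{Asymptotic Multiplicity Estimates}\label{sec:estimates}

The central estimate of this section compares the representation numbers of two forms in one genus.

\begin{theorem}\label{thm:forms}
Let $Q=ax^2+by^2$ and $Q'=a'x^2+b'y^2$ be primitive forms in the same genus, with
$\{a,b\}\ne\{a',b'\}$. Then the exponent $k$ of their class group is divisible by $4$, and
\[\sum_{n\le\la}\big|r_Q(n)-r_{Q'}(n)\big|\asymp\la(\log\la)^{\beta(k)-1}.\]
\end{theorem}

We deduce Theorem \ref{thm:main} in Section \ref{sec:proofmain}, prove Theorem \ref{thm:forms} in
Section \ref{sec:proofforms}, and derive Theorem \ref{thm:integer} in Section \ref{sec:proofinteger}.
The proofs of the lemmas stated along the way are postponed to Sections
\ref{sec:formula}--\ref{sec:necessity} and Appendix \ref{app}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

A common dilation of $R$ and $R'$ rescales $\la$ by a constant, which affects neither almost
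isospectrality nor \eqref{eq:rate}. If the genus condition holds, then \eqref{eq:reduction} and Theorem
\ref{thm:forms} give \eqref{eq:rate}. Since $\beta(k)<2/\pi<1$, the rectangles are almost isospectral.
The converse follows from \eqref{eq:reduction} and the next lemma, which is proved in Section
\ref{sec:necessity}.

\begin{lemma}\label{lem:necessity}
Let $Q=ax^2+by^2$ and $Q'=a'x^2+b'y^2$ have positive real coefficients, and suppose that
\begin{align}\label{eq:small}
\sum_{\mu\le\la}\big|r_Q(\mu)-r_{Q'}(\mu)\big|=o(\la).
\end{align}
Then either $\{a,b\}=\{a',b'\}$, or there is a $t>0$ such that $tQ$ and $tQ'$ are primitive and in the
same genus.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:forms}}\label{sec:proofforms}

The proof has three steps. We expand $r_Q-r_{Q'}$ in characters, determine the averages
\eqref{eq:alpha} for the characters that occur, and then apply Proposition \ref{prop:mean}.

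\subsubsection{Step 1. Multiplicity Formula}

\begin{notation}\label{not}
Let $d:=ab=a'b'$. Since $\{a,b\}\ne\{a',b'\}$, we have $d\ge2$, and Section \ref{sec:characters} applies.
The ideals corresponding to $Q$ and $Q'$ are
\[\mf q:=a\Z+\sqrt{-d}\,\Z,\qquad\mf q':=a'\Z+\sqrt{-d}\,\Z.\]
We have $N\mf q=a$ and $\mf q^2=a\,(a\cO+\sqrt{-d}\,\cO+b\cO)=a\cO$, and likewise for $\mf q'$.
Every character of $\cC$ thus takes the values $\pm1$ on $\mf q$ and $\mf q'$. We let $\cX$ be the set
of characters with $\chi(\mf q\mf q')=-1$.
\end{notation}

\begin{lemma}\label{lem:formula}
For every integer $n\ge1$,
\begin{align}\label{eq:formula}
r_Q(n)-r_{Q'}(n)=\frac4h\sum_{\chi\in\cX}\chi(\mf q)A_\chi(n).
\end{align}
\end{lemma}

Lemma \ref{lem:formula} is proved in Section \ref{sec:formula}.

\subsubsection{Step 2. Technical Results}

The genus hypothesis enters only through the following lemma, proved in Section \ref{sec:orders}.

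\begin{lemma}\label{lem:orders}
Every character in $\cX$ has order divisible by $4$, and some character in $\cX$ has order $k$.
\end{lemma}

For characters of such orders, the averages \eqref{eq:alpha} can be evaluated; see Appendix \ref{app}.

\begin{lemma}\label{lem:alpha}
Let $\chi$ have order $\ell$ divisible by $4$. Then $\alpha(\chi,\chi)=\beta(\ell)$, and
$\alpha(\chi,\psi)<\beta(\ell)$ for every character $\psi\notin\{\chi,\bar\chi\}$.
\end{lemma}

\subsubsection{Step 3. Conclusion of Proof}

Lemma \ref{lem:orders} shows that $4$ divides $k$. If $\chi\in\cX$ has order $\ell$, then
$\alpha(\chi,\chi)=\beta(\ell)\le\beta(k)$ by Lemmas \ref{lem:orders} and \ref{lem:alpha}. Hence
\eqref{eq:formula} and \eqref{eq:absolute} give the upper bound
\[\sum_{n\le\la}\big|r_Q(n)-r_{Q'}(n)\big|\le\frac4h\sum_{\chi\in\cX}\sum_{n\le\la}|A_\chi(n)|
=O\big(\la(\log\la)^{\beta(k)-1}\big).\]

For the lower bound, fix $\chi\in\cX$ of order $k$. Then $\bar\chi$ is a different element of $\cX$,
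and $\bar\chi(\mf q)A_{\bar\chi}=\chi(\mf q)A_\chi$. Multiply \eqref{eq:formula} by
$\chi(\mf q)\sgn(A_\chi(n))$, which has modulus at most one, and sum over $n$. This yields
\[\frac h4\sum_{n\le\la}\big|r_Q(n)-r_{Q'}(n)\big|\ge2\sum_{n\le\la}|A_\chi(n)|
-\sum_{\psi\in\cX\setminus\{\chi,\bar\chi\}}\bigg|\sum_{n\le\la}\sgn\big(A_\chi(n)\big)A_\psi(n)\bigg|.\]
By \eqref{eq:absolute}, the first term on the right is $(2c_\chi+o(1))\la(\log\la)^{\beta(k)-1}$.
By \eqref{eq:mixed} and Lemma \ref{lem:alpha}, each of the others is $o(\la(\log\la)^{\beta(k)-1})$.
This proves Theorem \ref{thm:forms}.

\subsection{Proof of Theorem \ref{thm:integer}}\label{sec:proofinteger}

Put $w:=uv=u'v'$. After dilation by $\pi/w$, the $u\times v$ rectangle becomes $R_Q$ with
$Q=v^2x^2+u^2y^2$. This form is primitive of discriminant $-4w^2$.

Let $p^j$ be any prime power. At least one of $u,v$ is prime to $p$, and by symmetry we may assume that
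$v$ is. The substitution $(x,y)\mapsto(v^{-1}x,vy)$ is invertible modulo $p^j$, and it turns $Q$ into
$x^2+w^2y^2$. By the Chinese remainder theorem, $Q$ and $x^2+w^2y^2$ take the same values modulo $4w^2$.
The same is true of the form attached to the $u'\times v'$ rectangle. The two forms are therefore in
one genus, and Theorem \ref{thm:main} shows that the rectangles are almost isospectral. Being
noncongruent, they are not isospectral.

When $w=6$, the discriminant is $-144$, and the reduced primitive forms are
\[x^2+36y^2,\qquad4x^2+9y^2,\qquad5x^2\pm4xy+8y^2.\]
Thus $h=4$. By Lemma \ref{lem:orders}, $\cC$ is cyclic and $\cX=\{\chi,\bar\chi\}$ with $\chi$ of order $4$.
Now \eqref{eq:reduction} and \eqref{eq:formula} give
\[D_{R_Q,R_{Q'}}(\la)=\frac12\sum_{n\le\la}|A_\chi(n)|+O(\sqrt\la).\]
Since $\alpha(\chi,\chi)=\beta(4)=1/2$, the asymptotic \eqref{eq:six} follows from \eqref{eq:absolute}.

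\subsection{Multiplicity Formula: Proof of Lemma \ref{lem:formula}}\label{sec:formula}

An element $\xi=ax+y\sqrt{-d}$ of $\mf q$ satisfies $|\xi|^2=aQ(x,y)$. If $Q(x,y)=n$, then
$\mf a:=\xi\mf q^{-1}$ is an invertible ideal of $\cO$ of norm $n$, and $\mf a\mf q$ is principal.
Conversely, every such $\mf a$ arises from exactly two elements $\pm\xi$ of $\mf q$, the generators of
$\mf a\mf q$. By orthogonality of characters,
\[r_Q(n)=\frac2h\sum_{N\mf a=n}\sum_\chi\chi(\mf a\mf q)=\frac2h\sum_\chi\chi(\mf q)A_\chi(n).\]
Subtract the same identity for $Q'$. The coefficient $\chi(\mf q)-\chi(\mf q')$ equals $2\chi(\mf q)$ if
$\chi\in\cX$, and it vanishes otherwise. This gives \eqref{eq:formula}.

\subsection{Orders of Characters: Proof of Lemma \ref{lem:orders}}\label{sec:orders}

Gauss's principal genus theorem states that two forms are in the same genus exactly when their
classes differ by a square \cite[Lemma 3.13 and Theorem 3.15]{Cox}. As the class of $\mf q'$ is its own
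inverse, the class of $\mf q\mf q'$ equals $g^2$ for some $g\in\cC$. If $\chi\in\cX$, then $\chi(g)^2=-1$,
and so the order of $\chi$ is divisible by $4$.

Next, $\cX$ is nonempty. Otherwise \eqref{eq:formula} would give $r_Q=r_{Q'}$, and hence
$\min\{a,b\}=\min\{a',b'\}$. Together with $ab=a'b'$, this contradicts $\{a,b\}\ne\{a',b'\}$.
The characters outside $\cX$ therefore form a proper subgroup of the dual group of $\cC$. That dual group is
isomorphic to $\Z/k\Z\times H$, where the exponent of $H$ divides $k$. The elements $(1,\eta)$ with $\eta\in H$
all have order $k$, and together they generate the group. At least one of them must lie in $\cX$.

\subsection{Recovering the Genus: Proof of Lemma \ref{lem:necessity}}\label{sec:necessity}

Let $E_Q(\la)$ be the set of points of $\Z^2$ at which $Q\le\la$, so that
$|E_Q(\la)|\sim\pi\la/\sqrt{ab}$. For $S\subset\R$, define
\[\delta_Q(S):=\lim_{\la\to\infty}\frac{\#\{(x,y)\in E_Q(\la):Q(x,y)\in S\}}{|E_Q(\la)|}\]
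whenever the limit exists. Hypothesis \eqref{eq:small} implies that $ab=a'b'$, and that
\begin{align}\label{eq:densities}
\delta_Q(S)=\delta_{Q'}(S)\qquad\text{whenever either side exists.}
\end{align}
We also use that each residue class of $\Z^2$ modulo an integer $M\ge1$ makes up an asymptotic proportion
$M^{-2}$ of $E_Q(\la)$, and likewise of $E_{Q'}(\la)$.

We first show that
\begin{align}\label{eq:groups}
a\Z+b\Z=a'\Z+b'\Z.
\end{align}
Let $G:=a\Z+b\Z$. Then $\delta_{Q'}(G)=\delta_Q(G)=1$. Apart from $O(\sqrt\la)$ points, $E_{Q'}(\la)$ can
be partitioned into triples of the form $(x,y)$, $(x+1,y)$, $(x+2,y)$. For large $\la$, some such triple is
therefore mapped into $G$ by $Q'$. Taking differences, we get $(2x+1)a'\in G$ and $(2x+3)a'\in G$.
These two odd integers are coprime, so $a'\in G$. Vertical triples give $b'\in G$ in the same way.
Exchanging the roles of $Q$ and $Q'$ proves \eqref{eq:groups}.

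Suppose that $a/b$ is rational. Then $G$ is cyclic, and after rescaling both forms we may assume
that $G=\Z$. By \eqref{eq:groups}, both forms are primitive, and they have the same discriminant $-4ab$.
A residue class $S$ modulo $4ab$ contains a value of $Q$ if and only if $\delta_Q(S)>0$, and similarly
for $Q'$. By \eqref{eq:densities}, the two forms are in the same genus.

Suppose now that $a/b$ is irrational. Then $G$ is free of rank two, and \eqref{eq:groups} gives
\[a'=s_1a+s_2b,\qquad b'=t_1a+t_2b\]
for integers with $s_1t_2-s_2t_1=\pm1$. Consequently,
\[Q'(x,y)=(s_1x^2+t_1y^2)\,a+(s_2x^2+t_2y^2)\,b.\]
Apply \eqref{eq:densities} with $S=Q(\Z^2)$. Since $a$ and $b$ are linearly independent over $\Q$, both
integers $s_ix^2+t_iy^2$ are perfect squares for all but $o(\la)$ points of $E_{Q'}(\la)$.

Assume that $s_it_i\ne0$ for some $i$. Choose an odd prime $p\nmid s_it_i$ and a quadratic nonresidue $z$
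modulo $p$. Each of $s_ix^2$ and $z-t_iy^2$ takes $(p+1)/2$ values modulo $p$, so the congruence
$s_ix^2+t_iy^2\equiv z$ has a solution. Then $s_ix^2+t_iy^2$ is a nonsquare on a whole residue class of
$\Z^2$ modulo $p$, which is a contradiction. Hence $s_1t_1=s_2t_2=0$. Together with
$s_1t_2-s_2t_1=\pm1$ and the positivity of the coefficients, this forces $\{a',b'\}=\{a,b\}$.

\section{Heat Trace Rigidity of Polygons}\label{sec:polygon}

It remains to prove Theorem \ref{thm:polygon}. We rely on the following theorem of van den Berg and
Srisatkunarajah \cite{vdBS}. If $\Om$ is a polygon with interior angles $\gamma_1,\ldots,\gamma_n$, then
there are constants $C,c>0$ such that, for all $t\in(0,1]$,
\begin{align}\label{eq:heat}
\bigg|Z_\Om(t)-\frac{|\Om|}{4\pi t}+\frac{|\partial\Om|}{8\sqrt{\pi t}}
-\sum_{i=1}^n\frac{\pi^2-\gamma_i^2}{24\pi\gamma_i}\bigg|\le C\e^{-c/t}.
\end{align}
Summing over components extends \eqref{eq:heat} to polygonal sets.

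Write $D:=D_{\Om,\Om'}$, $\nu:=m_\Om-m_{\Om'}$ and $F:=Z_\Om-Z_{\Om'}$. Our aim is to show that $\nu=0$.
Since $D(\la)=o(\sqrt\la)$, we have
\[|F(t)|\le\sum_\mu|\nu(\mu)|\e^{-t\mu}=t\int_0^\infty\e^{-t\mu}D(\mu)\dd\mu=o(t^{-1/2}),\qquad t\to0.\]
The area and perimeter terms of the two expansions \eqref{eq:heat} must therefore cancel in $F$.
As $F$ is bounded on $[1,\infty)$, there are $\kappa\in\R$ and $C,c>0$ such that
\begin{align}\label{eq:flat}
|F(t)-\kappa|\le C\e^{-c/t}\qquad\text{for all }t>0.
\end{align}

Let $\nu_+$ and $\nu_-$ be the positive and negative parts of $\nu$. They are integer valued and
supported on positive numbers. Consider the products
\[P_\pm(z):=\prod_\mu\Big(1+\frac{z^2}\mu\Big)^{\nu_\pm(\mu)}.\]
The bound on $D$ gives $\sum_\mu|\nu(\mu)|/\mu<\infty$, so $P_+$ and $P_-$ are entire. For $|z|\le\rho$,
integration by parts gives
\begin{align}\label{eq:type}
\log|P_\pm(z)|\le\sum_\mu|\nu(\mu)|\log\Big(1+\frac{\rho^2}\mu\Big)
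=\int_0^\infty\frac{\rho^2D(\mu)}{\mu(\mu+\rho^2)}\dd\mu=o(\rho),\qquad\rho\to\infty.
\end{align}
For the last step, note that the range where $D(\mu)\le\varepsilon\sqrt\mu$ contributes at most
$\pi\varepsilon\rho$. The remaining range is bounded and stays away from zero, so it contributes $O_\varepsilon(1)$.
Thus $P_\pm$ have exponential type zero. By Cauchy's estimates, so do their derivatives, and hence so does
\[W(z):=z\big(P_+'(z)P_-(z)-P_+(z)P_-'(z)\big)-2\kappa P_+(z)P_-(z).\]

For real $x\ne0$, logarithmic differentiation and Fubini's theorem give
\[\frac{W(x)}{2P_+(x)P_-(x)}=\sum_\mu\nu(\mu)\frac{x^2}{x^2+\mu}-\kappa
=x^2\int_0^\infty\e^{-tx^2}\big(F(t)-\kappa\big)\dd t.\]
Since $tx^2/2+c/t\ge\sqrt{2c}\,|x|$, it follows from \eqref{eq:flat} that the right-hand side is at most
$2C\e^{-\sqrt{2c}\,|x|}$ in modulus. In view of \eqref{eq:type}, $W(x)\to0$ as $x\to\pm\infty$.

An entire function of exponential type zero that is bounded on the real line is bounded in the plane
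by the Phragm\'en--Lindel\"of principle, and is therefore constant (e.g., \cite[Section 6.2]{Boas}).
Hence $W=0$. Evaluating at $z=0$ gives $\kappa=0$. Then $P_+'P_-=P_+P_-'$, so $P_+/P_-$ is constant.
Since $\nu_+$ and $\nu_-$ have disjoint supports, $P_+$ and $P_-$ have no common zero, and so neither
has a zero at all. This means that $\nu=0$, which proves Theorem \ref{thm:polygon}.

\appendix

\section{A Trigonometric Sum}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:alpha}]
The function $\sgn(\re\chi)$ is constant on the cosets of $\ker\chi$. If $\psi$ is nontrivial on
$\ker\chi$, then $\psi$ sums to zero on each coset, and $\alpha(\chi,\psi)=0<\beta(\ell)$.

Otherwise $\psi=\chi^j$ for some $0\le j<\ell$. Since $\chi$ takes each $\ell$-th root of unity equally
often,
\[\alpha(\chi,\chi^j)=\frac1\ell\sum_{m\in\Z/\ell\Z}\sgn\Big(\cos\frac{2\pi m}\ell\Big)\cos\frac{2\pi jm}\ell.\]
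The shift $m\mapsto m+\ell/2$ multiplies the summand by $(-1)^{j+1}$. The sum thus vanishes for even $j$.
For odd $j$, the formula for the Dirichlet kernel gives
\[\alpha(\chi,\chi^j)=\frac2\ell\sum_{|m|<\ell/4}\cos\frac{2\pi jm}\ell
=\frac2\ell\cdot\frac{\sin(\pi j/2-\pi j/\ell)}{\sin(\pi j/\ell)}
=(-1)^{(j-1)/2}\,\frac2\ell\cot\frac{\pi j}\ell.\]
This equals $\beta(\ell)$ when $j=1$. If $1<j<\ell-1$, then $|\cot(\pi j/\ell)|<\cot(\pi/\ell)$, and so
$\alpha(\chi,\chi^j)<\beta(\ell)$.
\end{proof}

\end{document}
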